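\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\An}{\mathcal{A}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Anomaly restrictions on the photon masses of two-dimensional gauge models with Thirring interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Schwinger model with a Thirring term has been solved for one photon and one Dirac fermion, with the conclusion that the chiral Schwinger model apparently admits no such term without losing its chirality. Here we solve the model with any number of photons and Weyl fermions, arbitrary charges, arbitrary density-density couplings and a general covariant counterterm, and we determine when it is free of ghosts. We show that the anomaly matrix $\An$ is the only restriction on the photon mass matrix: whatever the charges, a positive matrix $X$ occurs if and only if $\pi X\ge\pm\An$. We then characterize the possible mass spectra by a finite list of multiplicative Horn inequalities. The chiral Schwinger model turns out to admit a Thirring interaction that leaves its left-mover neutral, and for the Jackiw--Rajaraman parameter $a=2$ both fermions remain massless particles of definite chirality.
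\end{abstract}

\newpage

The Thirring model \cite{thirring} and the Schwinger model \cite{schwinger} are the classic solvable theories of fermions in $1+1$ dimensions. Their operator solutions \cite{klaiber,swieca} showed how a quartic coupling changes scaling dimensions and how a photon acquires a mass. Jackiw and Rajaraman \cite{jackiw} later found that the chiral Schwinger model (CSM) is unitary in spite of its gauge anomaly, provided that a regularization parameter $a$ exceeds one. The generalized Schwinger model, with independent left and right charges, came next \cite{boyanovsky}. Bassetto, Griguolo and Zanca \cite{bgz} determined its unitarity windows and showed that it flows to a Thirring model at long distances. Models with several photons and flavors, but without quartic terms, were solved by Grosse and Langmann \cite{gl} for chiral charges with canceling anomalies, and by Georgi and Warner \cite{gw} for vector couplings with Proca masses. Anomaly-free chiral models remain under study, both for their phases \cite{mtz} and as tests of numerical methods \cite{cohen}.

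Quartic terms were added to one-photon models in \cite{st,glr}. Dalmazi and de Souza Dutra \cite{dd} then treated one Dirac fermion with arbitrary couplings $\hat e_R,\hat e_L$ and a Thirring constant $g$. In terms of a regularization parameter $\hat m^2$ they obtained the photon mass
\begin{equation}
m^2=\frac{\hat m^2(\hat m^2+\hat e_R\hat e_L)}
{g^2\hat m^2(\hat m^2+\hat e_R\hat e_L)+\pi\left[\hat m^2-(\hat e_R-\hat e_L)^2/4\right]} .
\label{ddmass}
\end{equation}
They also noticed that $g$ survives in the chiral limit, where their quartic term vanishes identically. They concluded that a Thirring interaction apparently cannot be added to the CSM without spoiling its chiral character.

In this work we first solve a class of models that combines any number of photons and flavors, uncanceled anomalies and Thirring couplings. We then answer a question which, to our knowledge, has not been addressed: given the charges, which photon masses are possible? The answer, contained in (\ref{main}) and (\ref{horn}), is necessary and sufficient, and it involves nothing but the anomaly. Lastly we return to the CSM, where we identify the precise content of the restriction found in \cite{dd} and show how it is evaded. Throughout, space is the infinite line, the fermions are massless, and the quartic terms conserve each fermion number. Standard abelian bosonization defines the quantum theory.

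\section{Multiflavor generalized Schwinger model with Thirring couplings}

Consider $r$ photons, arranged in a column $A_\mu$, together with $N_R$ right-moving and $N_L$ left-moving Weyl fermions. We write $\partial_\pm=\partial_0\pm\partial_1$, $A_\pm=A_0\pm A_1$ and $E=F_{01}$, so that $\partial_\mp A_\pm=\partial\cdot A\pm E$. Dots and primes on fields denote $\partial_0$ and $\partial_1$. With $\rho_R$ and $\rho_L$ the columns of densities $\psi_i^\dagger\psi_i$, the model is
\begin{eqnarray}
\mathcal L&=&i\psi_R^\dagger\partial_+\psi_R+i\psi_L^\dagger\partial_-\psi_L
+\rho_R^TuA_++\rho_L^TvA_- -4\pi\rho_R^TG\rho_L\nonumber\\
&&+\frac1{4\pi}A_+^T\kappa A_-+\frac12E^TE .
\label{model}
\end{eqnarray}
The real matrices $u,v,G,\kappa$ are arbitrary. The $G$ term is the most general Lorentz invariant quartic term that conserves every fermion number. The matrix $\kappa$ contains the regularization ambiguity and any Proca mass, and it need not be symmetric.

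A right-mover in an external field $C_+$ has the effective Lagrangian $-\frac1{8\pi}C_+(\partial_-/\partial_+)C_+$. This is also the result of integrating out $\varphi$ in $\frac1{8\pi}\partial_+\varphi\,\partial_-\varphi-\frac1{4\pi}C_+\partial_-\varphi$. We therefore set $\rho_R=-\partial_-\varphi_R/4\pi$ and $\rho_L=-\partial_+\varphi_L/4\pi$, which gives
\begin{eqnarray}
4\pi\mathcal L_{\rm bos}&=&\tfrac12\partial_+\varphi_R^T\partial_-\varphi_R+\tfrac12\partial_+\varphi_L^T\partial_-\varphi_L
-\partial_-\varphi_R^TG\,\partial_+\varphi_L\nonumber\\
&&-\partial_-\varphi_R^TuA_+-\partial_+\varphi_L^TvA_-+A_+^T\kappa A_-+2\pi E^TE .
\label{bos}
\end{eqnarray}
Other covariant prescriptions differ by local bilinear terms, which redefine $u,v,G,\kappa$. Section 3 gives an example. We assume that $1$ is not a singular value of $G$, since otherwise the velocities cannot be expressed through the momenta.

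The fermions feel the fields $C_+=uA_++G\partial_+\varphi_L$ and $C_-=vA_-+G^T\partial_-\varphi_R$. The scalar equations are $\partial_-(\partial_+\varphi_R-C_+)=0$ and $\partial_+(\partial_-\varphi_L-C_-)=0$. The quantities in brackets are free spectators, present because each $\varphi$ has both chiralities. We remove them by introducing $\Phi=(\Phi_R,\Phi_L)$ through
\begin{equation}
\partial_-\Phi_R=\partial_-\varphi_R,\quad \partial_+\Phi_R=C_+,\quad
\partial_+\Phi_L=\partial_+\varphi_L,\quad \partial_-\Phi_L=C_- .
\label{phi}
\end{equation}
In terms of the momenta $\Pi_{R,L}$ conjugate to $\varphi_{R,L}$, the spectators are $4\pi\Pi_{R,L}\pm\varphi'_{R,L}$, while $\Phi'_{R,L}=\frac12(\varphi'_{R,L}\mp4\pi\Pi_{R,L})$. Thus $\Phi$ commutes with the spectators and is the Mandelstam phase of the fermions, $\psi_i\propto e^{i\Phi_i}$ \cite{mandelstam}. The nonzero equal-time commutators among $\Phi',A_1,E$ are
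\begin{equation}
[\Phi'(x),\Phi'(y)^T]=-2\pi i\,\eta\,\delta'(x-y),\qquad [A_1(x),E(y)^T]=i\,\delta(x-y),
\label{ccr}
\end{equation}
where $\eta=\diag(1_{N_R},-1_{N_L})$. The fermion number densities are $\eta\Phi'/2\pi$.

When $G\neq0$, the couplings $u,v$ are not the charges of the fermions. We define the charges $e_R,e_L$ and the anomaly matrix $\An$ by
\begin{equation}
u=e_R-Ge_L,\qquad v=e_L-G^Te_R,\qquad Q=\begin{pmatrix}e_R\\ e_L\end{pmatrix},\qquad \An=Q^T\eta Q .
\label{charges}
\end{equation}
The reason is that, with $D_\mu\Phi=\partial_\mu\Phi-QA_\mu$, the relations (\ref{phi}) become
\begin{equation}
D_+\Phi_R=G\,D_+\Phi_L,\qquad D_-\Phi_L=G^TD_-\Phi_R .
\label{dirac}
\end{equation}
These are covariant under $A\to A+\partial f$, $\psi_i\to e^{i(Qf)_i}\psi_i$. The same matrix $Q$ will multiply the number densities in Gauss' law.

The subspaces $V_R=\{(y,G^Ty)\}$ and $V_L=\{(Gz,z)\}$ of $\mathbb R^{N_R+N_L}$ are complementary and $\eta$-orthogonal. Let $\Gamma$ equal $+1$ on $V_R$ and $-1$ on $V_L$. Then (\ref{dirac}) says that $D_-\Phi\in V_R$ and $D_+\Phi\in V_L$, or equivalently $D_0\Phi=-\Gamma D_1\Phi$. The matrix $H=\eta\Gamma$ is symmetric and invertible. It is positive if and only if $\|G\|<1$, where $\|G\|$ is the largest singular value. This description of current-current couplings is familiar from toroidal compactifications \cite{nsw}. Projecting $Q$ on $V_R$ and $V_L$ gives
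\begin{equation}
\begin{gathered}
Q^THQ=k_R+k_L,\qquad \An=k_R-k_L,\\
k_R=u^T(1-GG^T)^{-1}u,\qquad k_L=v^T(1-G^TG)^{-1}v .
\end{gathered}
\label{levels}
\end{equation}

Varying $A_\pm$ in (\ref{bos}) gives
\begin{equation}
2\pi\partial_-E=\kappa A_--u^T\partial_-\Phi_R,\qquad 2\pi\partial_+E=v^T\partial_+\Phi_L-\kappa^TA_+ .
\label{max0}
\end{equation}
We trade $\kappa$ for two matrices $M$ and $Y$, defined by
\begin{equation}
M-Y=\kappa-u^Te_R,\qquad M+Y=\kappa^T-v^Te_L .
\label{MY}
\end{equation}
By (\ref{charges}), $M$ is symmetric and $Y+Y^T=\An$. Every such pair corresponds to one $\kappa$. Using (\ref{dirac}), the Maxwell equations become
\begin{equation}
2\pi\partial_\pm E=-Q^T\eta D_\pm\Phi\mp(M\pm Y)A_\pm .
\label{max}
\end{equation}
We take $M$ to be invertible, and comment on singular $M$ at the end of this section.

In the identity $\partial_-D_+\Phi-\partial_+D_-\Phi=-2QE$, the first term lies in $V_L$ and the second in $V_R$. Hence $\partial_\mp D_\pm\Phi=(\Gamma\mp1)QE$. Applying $\partial_\mp$ to (\ref{max}), and taking the difference and the sum of the two equations, we find
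\begin{equation}
M\,\partial\cdot A=Y^TE,\qquad (\Box+X)E=0,
\label{kg}
\end{equation}
with the photon mass matrix
\begin{equation}
2\pi X=Q^THQ+M+YM^{-1}Y^T .
\label{X}
\end{equation}

We call the model ghost-free if $A_\mu$ and the currents act in a Hilbert space with positive metric and positive energy. In that case every hermitian operator $O$ obeys $-i\langle[O,\dot O]\rangle=2\langle OP^0O\rangle\ge0$, where $P^0$ is the Hamiltonian. To evaluate this we need Gauss' law, which is the spatial component of (\ref{max}):
\begin{equation}
MA_0=-2\pi E'-Q^T\eta\Phi'+Y^TA_1 .
\label{gauss}
\end{equation}
We also have $\dot A_1=E+A_0'$ and $\partial_0D_1\Phi=-\Gamma\partial_1D_1\Phi-QE$. For real test functions $f$, (\ref{ccr}) then gives
\begin{eqnarray}
O=\textstyle\int f^TA_1:&&-i[O,\dot O]=\textstyle\int\left(|f|^2+2\pi f'^TM^{-1}f'\right),\\
O=\textstyle\int f^TD_1\Phi:&&-i[O,\dot O]=\textstyle\int\left(|Q^Tf|^2+2\pi f'^T\eta H\eta f'\right).
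\end{eqnarray}
Rapidly oscillating $f$ show that $M>0$ and $\|G\|<1$ are necessary.

To see that they are sufficient, we construct the solution. Under these conditions $X>0$. Define
\begin{equation}
\Sigma=X^{-1}E,\qquad R=\Gamma Q+QM^{-1}Y^T,
\end{equation}
and write
\begin{equation}
\Phi=\Theta-R\Sigma,\qquad A_\pm=\bar A_\pm-(M^{-1}Y^T\pm1)\partial_\pm\Sigma .
\label{split}
\end{equation}
The $\Sigma$ terms contribute $-(\Gamma\mp1)Q\partial_\pm\Sigma$ to $D_\pm\Phi$ and carry the whole field strength $E$. By (\ref{X}) they solve (\ref{dirac}) and (\ref{max}) by themselves. So $\Theta$ and $\bar A$ obey the same equations with $E=0$.

The matrix $\kappa$ is invertible, because
\[
\kappa+\kappa^T=2M+Q^T\begin{pmatrix}1&-G\\-G^T&1\end{pmatrix}Q>0 .
\]
Then (\ref{max0}) gives $\bar A_-=\kappa^{-1}u^T\partial_-\Theta_R$ and $\bar A_+=(\kappa^T)^{-1}v^T\partial_+\Theta_L$, and (\ref{phi}) reduces to
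\begin{equation}
\partial_+\Theta_R=G_*\partial_+\Theta_L,\qquad \partial_-\Theta_L=G_*^T\partial_-\Theta_R,\qquad
G_*=G+u(\kappa^T)^{-1}v^T .
\label{Gstar}
\end{equation}
These are the equations of a pure Thirring model with coupling $G_*$. To bound $G_*$, take $z\ne0$ and put $\xi=(\kappa^T)^{-1}v^Tz$ and $w=(G_*z,z)-Q\xi$. From (\ref{charges}) and (\ref{MY}) we get $w\in V_L$ and $Q^T\eta w=-(M+Y)\xi$. Therefore
\begin{equation}
|G_*z|^2-|z|^2=w^T\eta w-2\xi^TM\xi<0,
\end{equation}
that is, $\|G_*\|<1$.

It remains to check the commutators. The time component of (\ref{max}), combined with (\ref{gauss}), reads
\begin{equation}
\dot E=\frac1{2\pi}R^T\eta\Phi'+YM^{-1}E'-XA_1 .
\end{equation}
This makes the passage from $(\Phi',A_1,E)$ to $(\Theta',E,\dot E)$ invertible. Together with (\ref{ccr}) it gives $[E(x),\dot E(y)^T]=iX\delta(x-y)$, and the time derivative of this relation gives $[\dot E,\dot E^T]=0$. It also shows that $\Theta'$ commutes with $E$ and $\dot E$, and has the same commutator with itself as $\Phi'$.

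If $z_k$ are orthonormal eigenvectors of $X$, with eigenvalues $m_k^2$, it follows that $\Sigma=\sum_kz_k\sigma_k/m_k$, where the $\sigma_k$ are canonical scalars of mass $m_k$. Let $V_{R*},V_{L*},H_*$ be built from $G_*$ as $V_R,V_L,H$ were from $G$. Choose $\Lambda\in O(N_R,N_L)$ whose columns are bases of $V_{R*}$ and $V_{L*}$. Then $\Lambda^{-1}\Theta$ consists of canonical free chiral bosons. All these fields have positive Fock representations, and the fermions are
\begin{equation}
\psi_i=\,:\!e^{-i(R\Sigma)_i}\!:\,\chi_i ,
\label{psi}
\end{equation}
where $\chi_i$ is the Thirring field $:\!e^{i\Theta_i}\!:$ with the usual Klein factor \cite{klaiber,mandelstam}. Since $\Lambda\Lambda^T=\eta H_*\eta$, the dimension of $\chi_i$ is $\Delta_i=\frac12(H_*)_{ii}$. The massive factor in (\ref{psi}) drops out at long distances, so $\Delta_i$ is also the infrared dimension of $\psi_i$. Explicitly,
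\begin{equation}
\Delta_{R,i}=\tfrac12+\left[G_*G_*^T(1-G_*G_*^T)^{-1}\right]_{ii},
\label{dim}
\end{equation}
and likewise for left-movers with $G_*\to G_*^T$.

We have thus shown that \emph{the model is ghost-free if and only if $\|G\|<1$ and $M>0$. It then consists of $r$ free bosons with mass matrix (\ref{X}) and a massless Thirring model with coupling (\ref{Gstar}).} Conserved sources couple only to $E$, which is why the massless sector does not appear in the residues computed in \cite{dd}.

Gauge invariant models correspond to a singular $M\ge0$ with $Y$ vanishing on $\ker M$. The derivation of (\ref{X}) is unchanged if $M$ is inverted on its range. The result is the limit of (\ref{X}) for $M+\epsilon$ as $\epsilon\to0^+$, so the bounds of the next section hold for these models too. With $G=M=Y=0$ we recover the mass matrix of \cite{gl}, and with $G=Y=0$ and $e_R=e_L$ that of \cite{gw}. If $Y$ does not vanish on $\ker M$, the first equation in (\ref{kg}) sets some components of $E$ to zero, as happens in the CSM at $a=1$. We leave such points aside.

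\section{Photon masses allowed by the anomaly}

From now on the charges $Q$ are fixed and the model is ghost-free. Inequalities between symmetric matrices are meant as inequalities of quadratic forms. Let $T=M+YM^{-1}Y^T$. Since $Y+Y^T=\An$,
\begin{equation}
T\pm\An=(M\pm Y)M^{-1}(M\pm Y)^T\ge0 .
\label{T}
\end{equation}
Conversely, every $T>0$ with $T\ge\pm\An$ is of this form (matrix equations of this type are studied in \cite{err}). Indeed, in a basis where the quadratic forms are $T=1$ and $\An=\diag(c_i)$, with $|c_i|\le1$, we can take
\begin{equation}
Y=\diag(c_i/2),\qquad M=\diag\left(\tfrac12+\tfrac12\sqrt{1-c_i^2}\right).
\label{solveT}
\end{equation}
If $T\ge\pm\An$ is singular, then $\An$ vanishes on $\ker T$, and choosing $M=Y=0$ there gives a gauge invariant model.

By (\ref{levels}) and (\ref{X}), at fixed $G$ the mass matrices are therefore exactly those with
\begin{equation}
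\pi X\ge k_R,\qquad \pi X\ge k_L .
\label{fixedG}
\end{equation}
Without Thirring couplings this says $\pi X\ge e_R^Te_R$ and $\pi X\ge e_L^Te_L$. For any $G$ it implies $\pi X\ge\pm\An$, because $k_R,k_L\ge0$ and $\An=k_R-k_L$.

We now show that no other restriction survives when $G$ is allowed to vary. Let $X>0$ obey $\pi X\ge\pm\An$. Choose a basis $f_i$ of $\mathbb R^r$ in which the forms are $\pi X=1$ and $\An=\diag(c_i)$, so that $|c_i|\le1$. The vectors $Qf_i$ are $\eta$-orthogonal, with $\eta$-norms $c_i$. We build $V_R$ and $V_L$ as follows.

First we place $Qf_i$ in $V_R$ if $c_i>0$, and in $V_L$ if $c_i<0$. The form $\eta$ is nondegenerate on the $\eta$-orthogonal complement of these vectors, and the remaining $Qf_i$ span a null subspace of that complement. Take a basis $n_j$ of this null subspace, and vectors $\bar n_j$ in the complement with $n_i^T\eta\bar n_j=\delta_{ij}$ and $\bar n_i^T\eta\bar n_j=0$. Place $n_j+\epsilon\bar n_j$ in $V_R$ and $n_j-\epsilon\bar n_j$ in $V_L$, with $\epsilon>0$. Then complete $V_R$ and $V_L$ to an $\eta$-orthogonal splitting on which $\eta$ is respectively positive and negative. A positive subspace of dimension $N_R$ is the graph of a matrix $G^T$ with $\|G\|<1$, so this defines a Thirring coupling.

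By construction $\Gamma n_j=\epsilon\bar n_j$. In the basis $f_i$, the form $Q^THQ$ thus has one block $\diag|c_i|$ for the nonzero $c_i$, and one block of order $\epsilon$. For small $\epsilon$ the form $T=2\pi X-Q^THQ$ is positive, and $T\ge\pm\An$ because $2-|c_i|\ge|c_i|$. The construction (\ref{solveT}) then supplies $M>0$ and $Y$. Hence, \emph{for any charges, a matrix $X>0$ is the photon mass matrix of a ghost-free model if and only if}
\begin{equation}
-\pi X\le\An\le\pi X .
\label{main}
\end{equation}
If the columns of $Q$ are independent, we may instead take $n_j=Qf_j$ and $\epsilon=2$. Then $T$ vanishes on $\ker\An$, and the same $X$ is obtained while the gauge symmetries in $\ker\An$ remain exact.

For one photon, (\ref{main}) is the sharp bound $m^2\ge|\sum e_R^2-\sum e_L^2|/\pi$. For several photons $X$ need not commute with $\An$, and more work is needed to find the possible masses. Let $\lambda_1\le\dots\le\lambda_p$ be the nonnegative eigenvalues of $\An/\pi$. Let $\nu_1\le\dots\le\nu_q$ be the absolute values of the negative ones, so that $p+q=r$. We call $0<m_1\le\dots\le m_r$ \emph{allowed} if some $X$ obeying (\ref{main}) has eigenvalues $m_k^2$. We fix a unit of mass, list all spectra in increasing order, and assume for the moment that $\lambda_1>0$.

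Let $\Omega=\diag(1_p,-1_q)$. If $X$ obeys (\ref{main}), then $X=W_0W_0^T$ and $\An/\pi=W_0\,\diag(c_i)W_0^T$, with $0<|c_i|\le1$ and the positive $c_i$ listed first. With $W=W_0\,\diag|c_i|^{1/2}$ we get $\An/\pi=W\Omega W^T$ and $WW^T\le X$. The polar decomposition writes $W$ as an orthogonal matrix times $e^{h/2}$, with $h$ real and symmetric. So there is an $h$ such that
\begin{equation}
\mathrm{spec}\,\big(e^{h/2}\Omega e^{h/2}\big)=(\lambda,-\nu),\qquad \big(\mathrm{spec}\;e^h\big)_k\le m_k^2\quad\hbox{for all }k .
\label{hcond}
\end{equation}
Conversely, (\ref{hcond}) implies that the masses are allowed. The reason is that $e^h\ge\pm e^{h/2}\Omega e^{h/2}$, and this persists when the eigenvalues of $e^h$ on the left are raised.

The main step is to linearize (\ref{hcond}). For $0<t\le1$ define $F_t(h)=(\alpha,\beta,\gamma)$, where $\gamma$ is the spectrum of $h$, and $e^{t\alpha_i},-e^{t\beta_j}$ are the eigenvalues of $e^{th/2}\Omega e^{th/2}$. For $t=0$, let $\alpha$ and $\beta$ be the spectra of the diagonal blocks $h_{++}$ and $h_{--}$, of sizes $p$ and $q$. Since
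\begin{equation}
e^{th/2}\Omega e^{th/2}=\Omega+t\,\diag(h_{++},-h_{--})+O(t^2),
\end{equation}
$F_t(h)$ is jointly continuous in $h$ and $t\in[0,1]$. Its image $\mathcal P_t$ lies in the hyperplane $\sum\alpha_i+\sum\beta_j=\sum\gamma_k$. It is closed, because $\gamma$ fixes the norm of $h$. We claim that $\mathcal P_1=\mathcal P_0$. This is obvious if $pq=0$, so let $p,q\ge1$.

Call a \emph{wall} any hyperplane of the form
\begin{equation}
\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j=\sum_{k\in K}\gamma_k,\qquad 0<|I|+|J|=|K|<r .
\label{wall}
\end{equation}
Consider the points of the trace hyperplane at which $\alpha$, $\beta$ and $\gamma$ are each strictly increasing and which lie on no wall. Call the connected components of this set \emph{chambers}. They do not depend on $t$.

Fix $t>0$ and an $h$ for which the three spectra are simple, so that $F_t$ is smooth near $h$. Suppose that $F_t$ is not a submersion onto the trace hyperplane at $h$. Then there is a relation
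\[
\sum\xi_i\,d\alpha_i+\sum\tilde\xi_j\,d\beta_j=\sum\zeta_k\,d\gamma_k
\]
whose coefficients are not all equal. Put $W=e^{th/2}$, $B=W\Omega W^T$ and $Z=WW^T$. For a general invertible $W$, the spectra of $B$ and $Z$ depend only on $W^TW$. So the relation holds for every variation $\delta W=\Xi W$, with $\Xi$ an arbitrary real matrix. Under this variation the logarithm of the modulus of an eigenvalue of $B$ or $Z$ changes by $2n^T\Xi n$, where $n$ is its unit eigenvector. It follows that
\begin{equation}
\sum\xi_i\,n_in_i^T+\sum\tilde\xi_j\,\tilde n_j\tilde n_j^T=\sum\zeta_k\,z_kz_k^T ,
\end{equation}
where now $n_i,\tilde n_j$ are the eigenvectors of $B$ and $z_k$ those of $Z$.

This matrix commutes with $B$ and $Z$, and it is not a multiple of the identity. Any of its eigenspaces $U$ is a proper subspace invariant under $B$ and $Z$, hence under $h$ and $\Omega=Z^{-1/2}BZ^{-1/2}$. On $U$ we have $|\det B|=\det Z$, which is a relation (\ref{wall}). Thus $F_t$ can fail to be a submersion only if $h$ and $\Omega$ share a proper invariant subspace, and then $F_t(h)$ lies on a wall.

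Two consequences follow. First, the intersection of $\mathcal P_t$ with a chamber is both open and closed in that chamber. So $\mathcal P_t$ either contains the chamber or misses it.

Second, $\mathcal P_t$ is the closure of the chambers it contains. To see this, note that the $h$ with simple spectra form an open dense set, since the discriminants are analytic in $h$ and do not vanish identically. Also dense are the $h$ for which $h_{++}$ and $h_{--}$ have simple spectra and the off-diagonal block has no zero entry in their eigenbases. A subspace invariant under $\Omega$ and such an $h$ is spanned by eigenvectors of the two blocks, and it is then zero or the whole space. So $F_t$ is a submersion at a dense set of $h$, and arbitrarily near each of these it takes values in chambers.

Now fix a chamber $\mathcal C$, and consider the set of $t\in(0,1]$ for which $\mathcal C\subset\mathcal P_t$. This set is open, because $F_t(h)\in\mathcal C$ implies $F_{t'}(h)\in\mathcal C$ for $t'$ near $t$. It is closed, because the preimages of a fixed point of $\mathcal C$ are bounded uniformly in $t$. Hence it is empty or all of $(0,1]$, and $\mathcal P_t=\mathcal P_1$ for every $t>0$. Letting $t\to0$ at fixed $h$ gives $\mathcal P_0\subset\mathcal P_1$. Letting $t\to0$ at a fixed image point, along a convergent sequence of preimages, gives $\mathcal P_1\subset\mathcal P_0$. This proves the claim.

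Therefore the masses are allowed if and only if some real symmetric $h$ has diagonal blocks with spectra $\alpha=\log\lambda$ and $\beta=\log\nu$, and has eigenvalues bounded above by $\gamma_k=\log m_k^2$. This is a problem about sums of matrices \cite{lipoon}. For large $c$ write $h+c=L^TL$ with $L=(L_1,L_2)$, where $L_1$ has $p$ columns and $L_2$ has $q$. Then $h+c$ has the spectrum of $LL^T=L_1L_1^T+L_2L_2^T$. So there are real symmetric matrices with
\begin{equation}
\begin{gathered}
S_3\ge S_1+S_2,\qquad \mathrm{spec}\,S_3=\gamma+c,\\
\mathrm{spec}\,S_1=(0^q,\alpha+c),\qquad \mathrm{spec}\,S_2=(0^p,\beta+c).
\end{gathered}
\label{sum}
\end{equation}
Conversely, suppose that (\ref{sum}) holds for one $c$ with $\alpha+c>0$ and $\beta+c>0$. Factorizing $S_1=L_1L_1^T$ and $S_2=L_2L_2^T$ gives a suitable $h=L^TL-c$.

We can now use the solution of Horn's problem \cite{horn,klyachko,kt}. To a subset $\{i_1<\dots<i_d\}$ of $\{1,\dots,r\}$ associate the partition $(i_d-d,\dots,i_1-1)$. Three subsets $I,J,K$ of the same size $d$, with $1\le d\le r$, form a \emph{Horn triple} if the partition of $K$ has a nonzero Littlewood--Richardson coefficient in the product of those of $I$ and $J$. The triples can be listed by a simple recursion \cite{fulton1}. Fulton's theorem \cite{fulton2}, after an overall change of sign, states the following. Real symmetric matrices with $S_3\ge S_1+S_2$ and increasing spectra $s^{(1)},s^{(2)},s^{(3)}$ exist if and only if
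\[
\sum_{k\in K}s^{(3)}_k\ge\sum_{i\in I}s^{(1)}_i+\sum_{j\in J}s^{(2)}_j
\]
for every Horn triple.

For the spectra (\ref{sum}), $c$ appears $d$ times on the left. It appears $n$ times on the right, where $n$ counts the $i\in I$ with $i>q$ and the $j\in J$ with $j>p$. Applying the theorem to two complementary projectors shows that $d\ge n$. If $d>n$ the inequality holds for all large $c$, and if $d=n$ the constant cancels. Exponentiating, we arrive at our main result: \emph{the masses $0<m_1\le\dots\le m_r$ occur in a ghost-free model with anomaly matrix $\An$ if and only if}
\begin{equation}
\prod_{k\in K}m_k^2\;\ge\prod_{i\in I,\;i>q}\lambda_{i-q}\prod_{j\in J,\;j>p}\nu_{j-p}
\label{horn}
\end{equation}
\emph{for every Horn triple for which the two sides have the same number of factors.}

The assumption $\lambda_1>0$ can be removed. If $X$ obeys (\ref{main}), replace the vanishing $c_i$ in $\An/\pi=W_0\,\diag(c_i)W_0^T$ by a small $\epsilon>0$. This preserves (\ref{main}), and (\ref{horn}) follows as $\epsilon\to0$. Conversely, if (\ref{horn}) holds, it still holds when the vanishing $\lambda_i$ are replaced by a small $\epsilon$. The resulting matrices $X_\epsilon$ have a fixed spectrum, so a subsequence converges to a solution of (\ref{main}).

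Let us look at some cases. If $\An\ge0$, as when only right-movers are charged, the conditions reduce to $m_k^2\ge\lambda_k$. For $p=q=1$ they are
\begin{equation}
m_2^2\ge\max(\lambda_1,\nu_1),\qquad m_1^2m_2^2\ge\lambda_1\nu_1 .
\end{equation}
One photon can then be made arbitrarily light, but only by making the other heavy. For $p=2$ and $q=1$, after dropping the inequalities implied by the ordering, we get
\begin{equation}
\begin{gathered}
m_2^2\ge\lambda_1,\qquad m_3^2\ge\max(\lambda_2,\nu_1),\\
m_1^2m_3^2\ge\lambda_1\nu_1,\qquad m_2^2m_3^2\ge\lambda_2\nu_1,\qquad m_1^2m_2^2m_3^2\ge\lambda_1\lambda_2\nu_1 .
\end{gathered}
\end{equation}
For instance, let $\lambda_1=\lambda_2=\nu_1=1$. The squared masses $(\frac14,2,2)$ satisfy the determinant bound and the bounds on single masses. They violate $m_1^2m_3^2\ge1$, so no Thirring coupling and no counterterm can produce them.

\section{Chiral Schwinger model with Thirring coupling}

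We first locate the model of \cite{dd} in our family, with $r=N_R=N_L=1$. There the fermions couple with strengths $\hat e_R,\hat e_L$ to a field $C_\mu$, and the quartic term is represented by $(A-C)_+(A-C)_-/2g^2$. Integrating out the scalar in their bosonized Lagrangian shows that their regularization amounts to the counterterm $\kappa_0C_+C_-/4\pi$, with $\kappa_0=2\hat m^2+\hat e_R\hat e_L$. The field $C_\mu$ can be eliminated algebraically, which leaves (\ref{model}) with
\begin{equation}
(u,v,\kappa)=\mathcal Z\,(\hat e_R,\hat e_L,\kappa_0),\qquad
G=\frac{g^2\mathcal Z\,\hat e_R\hat e_L}{2\pi},\qquad
\mathcal Z=\left(1+\frac{g^2\kappa_0}{2\pi}\right)^{-1}.
\label{dict}
\end{equation}
For one photon and one flavor, (\ref{MY}) and (\ref{X}) give
\begin{equation}
M=\kappa-\frac{u^2+v^2+2Guv}{2(1-G^2)},\qquad
2\pi m^2=\frac{\kappa^2-(\kappa G+uv)^2}{(1-G^2)M}.
\end{equation}
Let $\mathcal D$ be the denominator in (\ref{ddmass}). Substituting (\ref{dict}), we find $\kappa G+uv=\mathcal Z\hat e_R\hat e_L$ and $(1-G^2)M=2\mathcal Z^2\mathcal D/\pi$, and we recover (\ref{ddmass}) exactly. The conditions $M>0$ and $|G|<1$ become
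\begin{equation}
\mathcal D>0,\qquad (\pi+g^2\hat m^2)\left(\pi+g^2\hat m^2+g^2\hat e_R\hat e_L\right)>0 .
\end{equation}
They are stronger than the absence of tachyons. At $g=0$, for example, the second window of \cite{bgz} has $m^2>0$ but $M<0$, and its ghost must be removed by a subsidiary condition.

In the chiral limit $\hat e_L=0$, (\ref{dict}) gives $G=v=0$. The model is then exactly the ordinary CSM, with charge $\mathcal Z\hat e_R$ and a redefined parameter $a$. So the leftover dependence on $g$ is indeed a finite renormalization, as suggested in \cite{dd}. That family contains no CSM with a nonzero Thirring coupling.

In the full family, chirality can mean two things. The left-movers may be neutral, $e_L=0$, or the photons may couple to right-moving densities only, $v=0$. By (\ref{charges}), the two properties hold together if and only if $e_L=0$ and
\begin{equation}
G^Te_R=0 .
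\end{equation}
For a single charged right-mover this forces $G=0$, which is the precise form of the restriction of \cite{dd}. It disappears as soon as $N_R$ exceeds the rank of $e_R$. Two right-movers of equal charge, for example, admit the interaction $(\rho_{R,1}-\rho_{R,2})\rho_L$.

Even for one flavor we can keep the charges of the CSM, $e_R=e$ and $e_L=0$, and switch on $G$. This means taking $u=e$ and $v=-Ge$. The anomaly is $e^2$ for every $G$, and the left-mover does not appear in Gauss' law. Writing $\kappa=ae^2/2$, we have $M=(a-1)e^2/2$ and $Y=e^2/2$. The model is ghost-free if and only if $a>1$ and $|G|<1$, and
\begin{equation}
m^2=\frac{e^2}{4\pi}\left[\frac{a^2}{a-1}+\frac{4G^2}{1-G^2}\right],\qquad
G_*=\frac{a-2}{a}\,G .
\end{equation}
For $G=0$ this is the mass found in \cite{jackiw}. For $G\neq0$ and $a\ne2$, (\ref{dim}) shows that both fermions acquire an anomalous dimension at long distances.

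At $a=2$, however, $G_*=0$ for every $G$. The fields $\chi_R$ and $\chi_L$ in (\ref{psi}) are then free Weyl fields. Hence $\psi_R$ and $\psi_L$ create massless one-particle states of definite chirality, as they do in the CSM. The interaction has not disappeared. The photon mass is $m^2=e^2/[\pi(1-G^2)]$, and the left-mover, which is free in the CSM, is dressed by the photon with strength $R_L=2eG/(1-G^2)$. We conclude that the CSM admits a nontrivial Thirring interaction which preserves its charges, its anomaly and its massless chiral fermions.

\section{Acknowledgments}

The question comes from \cite{dd}, and the infrared Thirring model of Section 1 extends the one found in \cite{bgz}. The analysis of critical points through common invariant subspaces goes back to Horn \cite{horn}. The idea that a multiplicative eigenvalue problem has the same solution as its linearization is modeled on Klyachko's theorem for singular values of products \cite{klyachko2}.

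\end{document}
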